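\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\title{The growth of $\Z$-rational tree series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible growth rates of the functions computed by
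tree automata with integer weights of arbitrary sign. A nonzero function
of this kind grows either exponentially or like $n^k$ for an integer $k$.
This extends a theorem of Sch\"utzenberger from words to trees, and
removes the positivity assumption from the known results on trees.

We give an algorithm that decides which case holds and finds $k$. We also
show that $k$ is the least number of variables needed to write the
function as a signed sum of counting formulas. As applications, we obtain
the same dichotomy for integer bilinear systems, and for signed counting
problems on graphs of bounded clique-width.
\end{abstract}

\section{Introduction}

\begin{table*}[!t]
\centering
\begin{tabular}{p{2.4cm}p{6.3cm}p{6.8cm}}
\toprule
\textbf{Inputs} & \textbf{Weights in $\N$} & \textbf{Weights in $\Z$}\\
\midrule
Words & Computable integer degree \cite{WS91}
      & Integer degree \cite{Sch62}; computation of the degree and
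        pumping criterion \cite{CDL23}\\
\addlinespace
Trees & Computable integer degree \cite{GLN25}
      & Computable integer degree (Theorem~\ref{thm:main});
        pumping criterion and counting formulas (Theorem~\ref{thm:char})\\
\bottomrule
\end{tabular}
\caption{Results on the degree of weighted automata whose growth is not
exponential.}
\label{tab:summary}
\end{table*}

One of the first questions to ask about a weighted automaton is how large
its outputs can be on inputs of size $n$. For words and integer weights,
the answer goes back to Sch\"utzenberger \cite{Sch62}: a polynomially
bounded series has an integer degree of growth. Every other series grows
exponentially \cite{Bell05,BR11}. When the weights are nonnegative, the
degree can be read off the transition graph \cite{WS91}. When they have
arbitrary signs, Colcombet, Dou\'eneau-Tabot and Lopez \cite{CDL23} compute
it by pumping several factors at once. They also identify it with the
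number of free variables needed to describe the series in monadic
second-order logic ($\MSO$).

Weighted automata on trees \cite{BR82} model dynamic programming on terms
and on graph decompositions. Their growth is well understood for
nonnegative weights. After work on the ambiguity of tree automata
\cite{Seidl89,Paul16}, Gallot, Lhote and Nguy\^en \cite{GLN25} gave
polynomial-time algorithms that separate exponential from polynomial growth
and compute the degree. These results rest on the fact that a family of
runs gives a lower bound on the output. With negative weights, this fact
fails: exponentially many runs may add up to a bounded function
(Example~\ref{ex:indep}).

The proofs for words do not apply directly either. They study a finitely
generated monoid of matrices, whereas the matrices of tree contexts need
not form one. To our knowledge, it was not known whether the degree of a
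$\Z$-weighted tree automaton is computable, nor whether cancellations can
produce rates such as $\log n$ or $n^{\log_2 3}$. Some arithmetic
hypothesis is necessary: for rational weights, it is undecidable whether
the growth rate of a bilinear system is $1$ \cite{Ros22}.

\subsubsection*{Contributions}
We answer both questions (see Table~\ref{tab:summary}). Our main result is
that a nonzero $\Z$-rational tree series has growth $2^{\Theta(n)}$ or
$\Theta(n^k)$ for an integer $k$. The alternative and the value of $k$ are
computed with exponentially many arithmetic operations. In the polynomial
case, the series is an integer combination of functions that count tuples
of at most $k$ nodes satisfying an $\MSO$ formula. Thus cancellations
between terms of higher growth can always be avoided.

Our lower bounds use the eigenvalue criterion and the simultaneous pumping
of \cite{CDL23}, with contexts in place of factors. The new part is the
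matching upper bound. We filter the state space according to the number of
contexts that can be pumped. We then split each transition into a part that
preserves the levels of this filtration and a part that raises them. A
Burnside theorem for trees shows that the split automaton reaches only
finitely many vectors. The argument needs no factorization forests, and in
particular gives a short proof for words.

Finally, we apply the dichotomy to the bilinear systems of Rote
\cite{Rote19}, and to integer evaluations of $\MSO$-definable graph
polynomials on classes of bounded clique-width.

\subsubsection*{Outline}
Section~\ref{sec:series} introduces tree series, states the main theorem,
and treats the exponential case. Section~\ref{sec:degree} characterizes the
degree in the remaining case, and Section~\ref{sec:algo} computes it.
Section~\ref{sec:app} contains the applications. Two standard facts are
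proved in the appendix.

\section{$\Z$-rational tree series}\label{sec:series}

In this section we fix the models and reduce the problem to automata whose
contexts have no eigenvalue outside the unit disc.

Let $\Sigma$ be a finite ranked alphabet with at least one constant, and let
$r\ge2$ be an upper bound on its arities. We write $T_\Sigma$ for the set of
finite trees over $\Sigma$, and $|t|$ for the number of nodes of $t$. A
\emph{context} is a tree in which exactly one leaf is a hole $\square$.
Filling the hole of $c$ with a tree $t$ gives the tree $c[t]$. Filling it
with a context $c'$ gives the context $cc'$, and this product defines the
powers $c^n$. The set of complex roots of unity is denoted by $\U$.

\subsection{Linear representations}

\begin{definition}[Representation]
A \emph{representation} $(V,\mu,\lambda)$ consists of a finite-dimensional
$\Q$-vector space $V$, a multilinear map $\mu_a\colon V^p\to V$ for each
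symbol $a$ of arity $p$, and a linear form $\lambda$ on $V$. The
\emph{value} of a tree is defined by
\[
\mu(a(t_1,\dots,t_p))=\mu_a(\mu(t_1),\dots,\mu(t_p)).
\]
A function $f\colon T_\Sigma\to\Z$ is a \emph{$\Z$-rational tree series} if
$f(t)=\lambda\mu(t)$ for some representation and all $t$.
\end{definition}

A $\Z$-weighted tree automaton with $d$ states is a representation on
$\Q^d$ with integer coefficients. We only require the outputs to be
integers. Each context $c$ defines an endomorphism $\mu(c)$ of $V$, with
$\mu(c[t])=\mu(c)\mu(t)$ and $\mu(cc')=\mu(c)\mu(c')$. The \emph{growth}
of $f$ is
\[
g_f(n)=\max\{|f(t)| : |t|\le n\}.
\]

\begin{example}\label{ex:indep}
On binary trees, let $f(t)=\sum_I(-1)^{|I|}$, where $I$ ranges over the
independent sets of nodes. Let $p$ be the part of the sum over the sets that
avoid the root, and let $q$ be the whole sum. A leaf has $(p,q)=(1,0)$, and
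a binary node applies the bilinear map
\[
(p_1,q_1),(p_2,q_2)\mapsto(q_1q_2,\;q_1q_2-p_1p_2).
\]
The set $\{(0,0),\pm(1,0),\pm(0,1),\pm(1,1)\}$ is closed under this map.
Hence $|f|\le1$, although the sum has exponentially many terms.
\end{example}

We can now state the main result. Its proof is completed in
Section~\ref{sec:algo}.

\begin{theorem}[Growth of tree series]\label{thm:main}
Let $f\neq0$ be a $\Z$-rational tree series, given by a representation of
dimension $d$. Exactly one of the following holds:
\begin{enumerate}
\item $g_f(n)=2^{\Theta(n)}$;
\item $g_f(n)=\Theta(n^k)$ for an integer $0\le k\le r^{d-2}$.
\end{enumerate}
One can decide which case holds, and compute $k$, with
$|\Sigma|\cdot2^{(d+r)^{O(1)}}$ arithmetic operations.
\end{theorem}

A subspace $U\subseteq V$ is \emph{stable} if $\mu(c)U\subseteq U$ for every
context $c$. Suppose that the values of trees span $V$ and that $U$ is
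stable. By multilinearity, $\mu_a(v_1,\dots,v_p)\in U$ as soon as one $v_i$
belongs to $U$. In particular, $\mu$ induces multilinear maps on $V/U$.

A representation is \emph{reduced} if the values $\mu(t)$ span $V$ and the
forms $\lambda\mu(c)$ span the dual of $V$.

\begin{claim}\label{cl:reduce}
Every representation can effectively be replaced by a reduced one, of no
larger dimension, that computes the same series. In a reduced
representation of a $\Z$-rational tree series, every $\mu(c)$ has a
characteristic polynomial with integer coefficients.
\end{claim}

\subsection{Counting formulas}

We use $\MSO$ with predicates for the labels and for the $i$-th child
relations. If $\varphi$ has $j$ free variables, all first-order, then
$\#\varphi(t)$ is the number of $j$-tuples of nodes of $t$ that satisfy
$\varphi$. The next definition is the tree version of the
$\Z$-polyregular functions of \cite{CDL23}.

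\begin{definition}
For $k\ge0$, $\Count_k$ is the set of $\Z$-linear combinations of functions
$\#\varphi$, where $\varphi$ has at most $k$ free variables.
\end{definition}

Clearly $g_f(n)=O(n^k)$ when $f\in\Count_k$. Viewing a node as a singleton
set, the following claim shows that these functions are $\Z$-rational.

\begin{claim}\label{cl:mso}
Let $\psi(Y_1,\dots,Y_m)$ be an $\MSO$ formula with free set variables, and
let $\omega_1,\dots,\omega_m\in\Z$. Then
\[
t\mapsto\sum_{t\models\psi(Y_1,\dots,Y_m)}
\omega_1^{|Y_1|}\cdots\omega_m^{|Y_m|}
\]
is effectively a $\Z$-rational tree series (with $0^0=1$).
\end{claim}

\begin{example}
Consider a binary tree with $\ell$ leaves. For an inner node $x$, let
$\ell_x$ and $\ell'_x$ be the numbers of leaves of its two subtrees. Both
$\ell^3$ and $h=\sum_x\ell_x\ell'_x(\ell_x+\ell'_x)$ count triples of
leaves, and both have cubic growth. However, $\ell^3-3h=\ell$, which
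belongs to $\Count_1$.
\end{example}

\subsection{Eigenvalues of contexts}

\begin{definition}[Tameness]
A representation is \emph{tame} if every eigenvalue of every $\mu(c)$ lies
in $\{0\}\cup\U$.
\end{definition}

As for words, any other eigenvalue can be observed in the outputs.

\begin{proposition}\label{prop:exp}
If a reduced representation of a $\Z$-rational tree series $f$ is not tame,
then $g_f(n)=2^{\Theta(n)}$.
\end{proposition}

\begin{proof}
The upper bound holds because each $\mu_a$ is a bounded multilinear map.

Let $\mu(c)$ have an eigenvalue outside $\{0\}\cup\U$. It is an algebraic
integer by Claim~\ref{cl:reduce}. By Kronecker's theorem, a nonzero
algebraic integer whose conjugates all lie in the closed unit disc is a
root of unity. Hence $\mu(c)$ has spectral radius $\rho>1$.

Choose trees $t_j$ and contexts $c_i$ such that the $\mu(t_j)$ and the
$\lambda\mu(c_i)$ are bases of $V$ and of its dual. Then
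$m\mapsto\max_{i,j}|\lambda\mu(c_i)m\mu(t_j)|$ is a norm on matrices. So for
some $\gamma>0$ and all $n$,
\[
\max_{i,j}|f(c_ic^n[t_j])|\ge\gamma\rho^n .
\]
These trees have size $O(n)$, and $g_f$ is nondecreasing.
\end{proof}

For a representation of dimension $d\ge1$, we set $N=(2d^2)!$. The
\emph{drift} of a context $c$ is the endomorphism
\[
D(c)=\mu(c)^{2N}-\mu(c)^N .
\]

\begin{claim}\label{cl:poly}
A representation is tame if and only if $D(c)^d=0$ for all $c$. In that
case, $X\mapsto\mu(c)^{NX}$ is a polynomial function of the integer
$X\ge1$.
\end{claim}

\begin{proof}
Suppose that a root of unity of order $n$ is an eigenvalue of a rational
$d\times d$ matrix. Euler's totient of $n$ is then at most $d$. It is also
at least $\sqrt{n/2}$, so $n\le 2d^2$ and $n$ divides $N$. Thus tameness
means that all eigenvalues satisfy $z^{2N}=z^N$, that is, that all drifts
are nilpotent.

Assume this holds. Since $N\ge d$, the map $\mu(c)^N$ vanishes on the
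generalized kernel of $\mu(c)$. On the invariant complement it equals
$1+\eta$ with $\eta^d=0$, and $(1+\eta)^X=\sum_{j<d}\binom Xj\eta^j$.
\end{proof}

We shall also need a classical trace argument, due to Burnside for groups
and used by Sch\"utzenberger \cite{Sch62} for monoids. It does not require
finite generation.

\begin{lemma}\label{lem:trace}
Let $S\ne0$ be a finite-dimensional $\Q$-vector space and let
$M\subseteq\End(S)$ be a monoid with eigenvalues in $\{0\}\cup\U$. If $0$
and $S$ are the only $M$-invariant subspaces, then $M$ is finite.
\end{lemma}

\begin{proof}
The trace of an element of $M$ is rational, is an algebraic integer, and has
absolute value at most $\dim S$. It therefore takes finitely many values.

Let $A$ be the algebra spanned by $M$, and let
$J=\{x\in A:\tr(xy)=0\text{ for all }y\in A\}$. This is a two-sided ideal.
Its elements are nilpotent, because all their positive powers have trace
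$0$. Hence $J$ lies in the Jacobson radical of $A$ and annihilates the
simple module $S$. So $J=0$. If $m_1,\dots,m_s\in M$ is a basis of $A$, it
follows that each $m\in M$ is determined by the traces $\tr(mm_i)$.
\end{proof}

\section{Pumping and degree of growth}\label{sec:degree}

We now study the series with a tame reduced representation. To pump several
contexts at once, we record them in a common tree.

\begin{definition}[Pattern]
A \emph{$k$-pattern} is a tree over $\Sigma$, extended with a unary symbol
$\langle c\rangle$ for each context $c$, in which exactly $k$ nodes carry
such symbols. These nodes are its \emph{loops}, and we number them from $1$
to $k$. For $X\in\N^k$, the tree $P[X]\in T_\Sigma$ is obtained from a
$k$-pattern $P$ by replacing its $i$-th loop $\langle c_i\rangle$ with
$c_i^{X_i}$.
\end{definition}

Loops may lie on the same branch or on different branches. The following
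notion adapts that of \cite{CDL23}.

\begin{definition}
A series $f$ is \emph{$k$-pumpable} if there are a $k$-pattern $P$ and a
nonzero polynomial $R$ of total degree at least $k$, such that
$f(P[X])=R(X)$ whenever $X_1,\dots,X_k\ge1$.
\end{definition}

\begin{theorem}[Characterization of the degree]\label{thm:char}
Let $f$ be a $\Z$-rational tree series with a tame reduced representation of
dimension $d$, and let $k\ge0$. The following are equivalent:
\begin{enumerate}
\item $f\in\Count_k$;
\item $g_f(n)=O(n^k)$;
\item $f$ is not $(k+1)$-pumpable.
\end{enumerate}
They hold for $k=\lfloor r^{d-2}\rfloor$. Whenever they hold, the counting
formulas can be computed.
\end{theorem}

The statement is trivial for $f=0$. For the rest of this section, except in
Section~\ref{ssec:burnside}, we fix a tame reduced representation
$(V,\mu,\lambda)$ of $f$, of dimension $d\ge1$.

\subsection{The pumping filtration}

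For a pattern $P$, let $\partial P\in V$ be its value when each loop
$\langle c\rangle$ is interpreted by the drift $D(c)$. By multilinearity,
if $P$ has $k$ loops then
\begin{equation}\label{eq:diff}
\partial P=\sum_{X\in\{1,2\}^k}(-1)^{X_1+\dots+X_k}\,\mu(P[NX]).
\end{equation}

\begin{definition}[Pumping filtration]
For $k\ge0$, let $F_k\subseteq V$ be the span of the vectors $\partial P$,
where $P$ ranges over the $k$-patterns.
\end{definition}

\begin{claim}\label{cl:filt}
The $F_k$ are stable, $V=F_0\supseteq F_1\supseteq\cdots$, and
\begin{gather*}
\mu_a(F_{k_1},\dots,F_{k_p})\subseteq F_{k_1+\dots+k_p},\\
D(c)F_k\subseteq F_{k+1}.
\end{gather*}
\end{claim}

\begin{proof}
The $0$-patterns are the trees, whose values span $V$. Expanding one drift
as $\mu(c^{2N})-\mu(c^N)$ gives $F_{k+1}\subseteq F_k$. The other statements
follow by placing a context, a symbol or a loop above given patterns.
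\end{proof}

A nonzero level of the filtration gives a lower bound on the growth.

\begin{lemma}\label{lem:lower}
If $F_k\ne0$, then $f$ is $k$-pumpable. If $f$ is $k$-pumpable, then
$g_f(n)=\Omega(n^k)$.
\end{lemma}

\begin{proof}
Let $P$ be a $k$-pattern with $\partial P\ne0$. Since the representation is
reduced, we may place a context above $P$ and assume
$\lambda(\partial P)\ne0$. By Claim~\ref{cl:poly}, $f(P[NX])$ is a
polynomial $R(X)$ for $X_1,\dots,X_k\ge1$. By \eqref{eq:diff}, taking one
finite difference of $R$ in each variable leaves a nonzero polynomial. Each
difference lowers the total degree, so $\deg R\ge k$. Replacing each loop
$\langle c\rangle$ by $\langle c^N\rangle$ gives the required pattern.

For the second statement, let $P$ and $R$ witness that $f$ is $k$-pumpable.
Choose a tuple $x$ of positive integers at which the homogeneous part of
highest degree of $R$ does not vanish. Then $|f(P[nx])|=\Omega(n^k)$, while
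$P[nx]$ has size $O(n)$.
\end{proof}

Next, we show that the filtration reaches $0$. Fix a maximal chain of stable
subspaces
\[
V=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_s=0,
\]
so that $s\le d$, and put $V_j=0$ for $j>s$. A loop moves a vector down this
chain. So does a loop that occurs in a sibling subtree.

\begin{lemma}\label{lem:descend}
Let $j\ge0$ and $u\in V_j$.
\begin{enumerate}
\item $D(c)u\in V_{j+1}$ for every context $c$.
\item If one argument of $\mu_a$ is $u$ and another argument lies in $F_1$,
then the result lies in $V_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $j<s$. By Lemma~\ref{lem:trace}, the contexts induce a finite
monoid $M$ on $S=V_j/V_{j+1}$. The map induced by $\mu(c)^{NX}$ is
polynomial in $X\ge1$ and takes its values in $M$, so it is constant.
Comparing $X=2$ with $X=1$ gives the first item.

For the second item, we may assume by multilinearity that the remaining
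arguments are values of fixed trees. For $v\in V$, let $\beta(v)\in\End(S)$
be induced by $u\mapsto\mu_a(\dots,v,\dots,u,\dots)$. The map $\beta$ is
linear, and $\beta(\mu(t))\in M$ for every tree $t$. If $P$ is a
$1$-pattern, then $X\mapsto\beta(\mu(P[NX]))$ is a polynomial function with
values in $M$. It is constant, so $\beta(\partial P)=0$. Thus $\beta$
vanishes on $F_1$.
\end{proof}

\begin{lemma}\label{lem:nil}
If $k>r^{d-2}$, then $F_k=0$.
\end{lemma}

\begin{proof}
Let $b_0=0$ and $b_j=r^{j-1}$ for $j\ge1$. We prove by induction on a
pattern $P$ that, for all $j$, if $P$ has more than $b_j$ loops then
$\partial P\in V_{j+1}$.

For $j=0$, the subpattern rooted at any loop has its value in $V_1$ by
Lemma~\ref{lem:descend}, and $V_1$ is stable. Now let $j\ge1$. There are
three cases.
\begin{itemize}
\item The root is a loop. Its child has at least $b_j>b_{j-1}$ loops, so its
value lies in $V_j$. We apply the first item of Lemma~\ref{lem:descend}.
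\item The root is in $\Sigma$ and one child contains all the loops. We use
the induction hypothesis and the stability of $V_{j+1}$.
\item The root is in $\Sigma$ and at least two children contain loops. One
child has more than $b_j/r\ge b_{j-1}$ loops, so its value lies in $V_j$.
The value of another child lies in $F_1$. We apply the second item of
Lemma~\ref{lem:descend}.
\end{itemize}
We conclude by taking $j=d-1$, since $V_d=0$ and $b_{d-1}\le r^{d-2}$.
\end{proof}

\subsection{A Burnside theorem for trees}\label{ssec:burnside}

An endomorphism $m$ is \emph{periodic} if $m^i=m^j$ for some $i<j$.
McNaughton and Zalcstein \cite{MZ75} proved that a finitely generated
semigroup of periodic matrices is finite. We need a version of this result
for trees. It holds for an arbitrary representation, and the linear form
plays no role.

\begin{proposition}\label{prop:burnside}
If $\mu(c)$ is periodic for every context $c$, then the set
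$\mu(T_\Sigma)$ is finite.
\end{proposition}

\begin{proof}
We use induction on the dimension. We may replace $V$ by the span of the
values and assume that it is nonzero. Let $S$ be a minimal nonzero stable
subspace. By induction, the image $Q$ of $\mu(T_\Sigma)$ in $V/S$ is finite.
Periodic maps have eigenvalues in $\{0\}\cup\U$, so the monoid $M$ of the
restrictions $\mu(c)|_S$ is finite by Lemma~\ref{lem:trace}.

Let $t$ be a tree of minimal size among those with value $\mu(t)$. We claim
that each branch of $t$ has at most $|Q|\,|M|$ nodes. There are finitely
many such trees, so this will finish the proof.

For a node $x$, write $t=c_x[t_x]$, where $t_x$ is the subtree rooted at
$x$. Associate to $x$ the pair
\[
\bigl(\mu(t_x)+S,\ \mu(c_x)|_S\bigr)\in Q\times M.
\]
On a branch with more than $|Q|\,|M|$ nodes, some pair occurs twice. This
gives a factorization $t=c_0c[t']$ with $c\neq\square$, such that
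\[
z:=\mu(c[t'])-\mu(t')\in S,\qquad \mu(c_0c)|_S=\mu(c_0)|_S .
\]
Since $S$ is stable, we obtain for all $n\ge0$
\begin{align*}
\mu(c_0c^{n+1}[t'])-\mu(c_0c^n[t'])&=\mu(c_0)\mu(c)^nz\\
&=\mu(c_0)z .
\end{align*}
Thus the vectors $\mu(c_0c^n[t'])$ form an arithmetic progression. They take
finitely many values because $\mu(c)$ is periodic, so they are all equal.
In particular $\mu(t)=\mu(c_0[t'])$, which contradicts the minimality
of~$t$.
\end{proof}

\subsection{From the filtration to counting formulas}

We return to the fixed representation of $f$. Its contexts need not be
periodic, so we apply Proposition~\ref{prop:burnside} to an auxiliary
representation that reads trees with marked nodes.

\begin{lemma}\label{lem:upper}
If $F_{k+1}=0$, then $f\in\Count_k$. The formulas can be computed from the
spaces $F_0,\dots,F_k$.
\end{lemma}

\begin{proof}
For each $j$, choose a complement $W_j$ of $F_{j+1}$ in $F_j$. Then
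$V=W_0\oplus\dots\oplus W_k$, and $W_j=0$ for $j>k$. Let $\pi_j$ be the
projection onto $W_j$. For a symbol $a$ of arity $p$, define multilinear
maps $\nu_{a,0}$ and $\nu_{a,1}$ by
\begin{align*}
\nu_{a,0}(v_1,\dots,v_p)&=\pi_{j_1+\dots+j_p}\,\mu_a(v_1,\dots,v_p),\\
\nu_{a,1}&=\mu_a-\nu_{a,0},
\end{align*}
where $v_i\in W_{j_i}$ in the first line. By Claim~\ref{cl:filt}, for
$\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:raise}
\nu_{a,\varepsilon}(F_{j_1},\dots,F_{j_p})
\subseteq F_{j_1+\dots+j_p+\varepsilon}.
\end{equation}

This defines a representation $\nu$ over $\Sigma\times\{0,1\}$. We view a
tree over this alphabet as a pair $(t,Y)$, where $Y$ is the set of nodes
marked by $1$, and we do the same for contexts. Expanding
$\mu_a=\nu_{a,0}+\nu_{a,1}$ at every node gives
\begin{equation}\label{eq:expand}
\mu(t)=\sum_Y\nu(t,Y),\qquad \mu(c)=\sum_Y\nu(c,Y).
\end{equation}
By \eqref{eq:raise}, we have $\nu(t,Y)\in F_{|Y|}$ and
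$\nu(c,Y)F_j\subseteq F_{j+|Y|}$. Hence
\begin{equation}\label{eq:sum}
f(t)=\sum_{|Y|\le k}\lambda\nu(t,Y).
\end{equation}

Let us check that every $\nu(c,Y)$ is periodic. If $Y\ne\varnothing$, it
maps each $F_j$ into $F_{j+1}$, so it is nilpotent. If $Y=\varnothing$, it
preserves each $W_j$, because unmarked trees have their $\nu$-values in
$W_0$. By \eqref{eq:expand}, it then agrees with $\pi_j\mu(c)$ on $W_j$.
Applying this to $c^N$ and $c^{2N}$, we get for $v\in W_j$
\[
\nu(c,\varnothing)^{2N}v-\nu(c,\varnothing)^Nv=\pi_jD(c)v=0,
\]
where the last equality holds because $D(c)v\in F_{j+1}$.

By Proposition~\ref{prop:burnside}, the vectors $\nu(t,Y)$ form a finite
set. It can be computed by closing the values of the constants under the
maps $\nu_{a,\varepsilon}$. Its elements are the states of a deterministic
bottom-up tree automaton. Regular tree languages are effectively
$\MSO$-definable \cite{TW68}. So for each of the finitely many numbers
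$z=\lambda\nu(t,Y)$ and each $j\le k$, we can build a formula
$\varphi_{j,z}(x_1,\dots,x_j)$ stating that $x_1,\dots,x_j$ are strictly
increasing in depth-first order and that
$\lambda\nu(t,\{x_1,\dots,x_j\})=z$. Equation~\eqref{eq:sum} becomes
\[
f=\sum_{j\le k}\ \sum_z z\cdot\#\varphi_{j,z}.
\]

It remains to choose the $W_j$ so that the numbers $z$ are integers. Let $L$
be the additive group generated by $\mu(T_\Sigma)$. It is a lattice of rank
$d$, and a basis can be computed (Appendix~\ref{app:reduce}). It is closed
under the maps $\mu_a$, and $\lambda(L)\subseteq\Z$. Each group
$(L\cap F_j)/(L\cap F_{j+1})$ is finitely generated and torsion-free, hence
free. We can therefore compute a subgroup $L_j$ with
$L\cap F_j=L_j\oplus(L\cap F_{j+1})$, and take for $W_j$ its span. Then
$L=\bigoplus_jL_j$, so the projections $\pi_j$ preserve $L$. It follows that
$\nu(t,Y)\in L$, and thus $z\in\Z$.
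\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Item 1 clearly implies Item 2. By Lemma~\ref{lem:lower}, Item 2 implies
Item 3, and Item 3 implies $F_{k+1}=0$. By Lemma~\ref{lem:upper}, this
implies Item 1. The bound on $k$ is Lemma~\ref{lem:nil}. The construction is
effective because the spaces $F_j$ are computable, as shown in
Lemma~\ref{lem:compute} below.
\end{proof}

\begin{example}
The bound $r^{d-2}$ is attained for all $d,r\ge2$. Take a basis
$e_0,\dots,e_{d-1}$, a constant $\bot$, a unary symbol $b$ and an $r$-ary
symbol $a$. Set $\mu_\bot=e_0$, $\mu_b(e_0)=e_0+e_1$, $\mu_b(e_1)=e_1$, and
$\mu_a(e_j,\dots,e_j)=e_{j+1}$ for $1\le j\le d-2$. All other values on
basis vectors are $0$, and $\lambda$ is the coordinate of $e_{d-1}$. The
series is supported on the complete $r$-ary trees of depth $d-2$ whose
$r^{d-2}$ leaves are replaced by chains $b^{n_i}(\bot)$. Its value there is
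$\prod_in_i$.
\end{example}

\section{Computing the growth rate}\label{sec:algo}

Tameness and the pumping filtration are defined by quantifying over all
contexts. In this section we replace them by a computable finite set. The
method is the usual saturation of a linear span \cite{Seidl90}, applied to
monomials of bounded degree as in \cite{MS04}. We call a computation
\emph{exponential} if it uses $|\Sigma|\cdot2^{(d+r)^{O(1)}}$ arithmetic
operations.

\begin{lemma}\label{lem:test}
Let $\Delta=2Nd$. An exponential computation yields the matrices $\mu(c)$
for a finite set $C$ of contexts with the following property. For every
polynomial map $\Phi$ of degree at most $\Delta$ on $\End(V)$, the vectors
$\Phi(\mu(c))$ with $c\in C$ span the same space as those with $c$
arbitrary.
\end{lemma}

\begin{proof}
For a vector or a matrix $x$, let $\widehat x$ list all monomials of degree
at most $\Delta$ in its entries. If $y$ is a multilinear function of
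$x_1,\dots,x_p$, then each entry of $\widehat y$ has degree at most $\Delta$
in each $x_i$. So $\widehat y$ is a multilinear function of
$\widehat{x_1},\dots,\widehat{x_p}$.

We first build a set $B$ of trees, starting from $\varnothing$. We add a
tree $t=a(t_1,\dots,t_p)$ with $t_1,\dots,t_p\in B$ whenever
$\widehat{\mu(t)}$ is outside the span of the vectors already obtained. When
no tree can be added, this span contains $\widehat{\mu(t)}$ for every tree
$t$, by induction on $t$ and multilinearity.

We then build $C$ in the same way, starting from $\{\square\}$. The
candidates are the contexts $a(t_1,\dots,c,\dots,t_p)$ with $c\in C$ and all
other arguments in $B$. By induction on the depth of the hole, the final
span contains $\widehat{\mu(c)}$ for every context $c$. Since $\Phi(m)$ is
linear in $\widehat m$, the set $C$ has the required property.

Both sets have at most $(\Delta+1)^{d^2}=2^{d^{O(1)}}$ elements, and only
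their values need to be stored. This gives the bound on the number of
operations.
\end{proof}

\begin{lemma}\label{lem:compute}
Given a reduced representation, an exponential computation decides whether
it is tame and, if so, yields all the nonzero spaces $F_k$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:poly} and Lemma~\ref{lem:test}, the representation is tame
if and only if $D(c)^d=0$ for all $c\in C$. By Lemma~\ref{lem:test} again,
the drifts of the contexts in $C$ span all drifts.

We have $F_0=V$. For $k\ge1$, the space $F_k$ is the least stable subspace
that contains
\begin{itemize}
\item $D(c)F_{k-1}$, for all $c\in C$;
\item $\mu_a(F_{k_1},\dots,F_{k_p})$, whenever $k_1+\dots+k_p=k$ and all
$k_i$ are less than $k$.
\end{itemize}
One inclusion is Claim~\ref{cl:filt}. The other follows by induction on a
$k$-pattern, with the three cases used in the proof of Lemma~\ref{lem:nil}.

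The least stable subspace containing given vectors is computed in at most
$d$ rounds. Each round applies the maps $\mu_a$ to the current vectors, with
basis vectors of $V$ as the other arguments. By Lemma~\ref{lem:nil}, it is
enough to consider $k\le r^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce the representation by Claim~\ref{cl:reduce}. This is an
exponential computation (Appendix~\ref{app:reduce}). If the result is not
tame, then Proposition~\ref{prop:exp} gives the first case. Otherwise, let
$k$ be maximal such that $F_k\ne0$. It exists and is at most $r^{d-2}$ by
Lemma~\ref{lem:nil}, since $F_0=V\ne0$. Then $g_f(n)=\Omega(n^k)$ by
Lemma~\ref{lem:lower}, and $g_f(n)=O(n^k)$ by Lemma~\ref{lem:upper}. The
algorithm is given by Lemma~\ref{lem:compute}.
\end{proof}

\begin{remark}
The numbers handled by the algorithm may be large, so the bound on bit
complexity that we obtain is doubly exponential. For fixed $d$ and $r$, the
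saturations have a bounded number of rounds and the algorithm runs in
polynomial time.
\end{remark}

\section{Applications}\label{sec:app}

We give three consequences of the previous results. The first one says that
negative weights are needed only for one final subtraction, and that this
does not increase the degree.

\begin{corollary}
A $\Z$-rational tree series of growth $O(n^k)$ is effectively the difference
of two series of growth $O(n^k)$ computed by $\N$-weighted tree automata.
\end{corollary}

\begin{proof}
A reduced representation is tame by Proposition~\ref{prop:exp}, so the
series is in $\Count_k$ by Theorem~\ref{thm:char}. We separate the positive
and the negative coefficients. The automata built in
Appendix~\ref{app:mso} for the functions $\#\varphi$ have weights in $\N$.
\end{proof}

\subsection{Bilinear systems}

A \emph{bilinear system} \cite{Rote19,Bui21} consists of a bilinear product
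on a space of dimension $d$ and a vector $v$. Let $G(n)$ be the largest
absolute value of a coordinate of a product of at most $n$ copies of $v$,
over all bracketings. The undecidability result of \cite{Ros22} disappears
for integer coefficients, whatever their signs.

\begin{corollary}
Let a bilinear system have integer coefficients and $v\in\Z^d\setminus\{0\}$.
Then $G(n)=2^{\Theta(n)}$, or $G(n)=\Theta(n^k)$ for an integer
$k\le2^{d-2}$. The alternative and $k$ are computable.
\end{corollary}

\begin{proof}
A bracketing of $n$ copies is a binary tree with $2n-1$ nodes. Each
coordinate of the product is a $\Z$-rational series of this tree, and we
apply Theorem~\ref{thm:main} to the nonzero ones.
\end{proof}

\subsection{Signed counting on graphs}

Consider nonempty finite graphs, and $\MSO$ with quantification over sets of
vertices. A \emph{signed count} is a $\Z$-linear combination of graph
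parameters of the form displayed in Claim~\ref{cl:mso}. Examples are the
linear combinations of numbers of induced subgraphs, and the values of the
independence polynomial at integers.

\begin{corollary}
Let $h$ be a signed count. Let $\mathcal C$ be the class of graphs of
clique-width at most $q$ that satisfy a given $\MSO$ sentence. Unless $h$
vanishes on $\mathcal C$, the maximum of $|h|$ over the graphs of
$\mathcal C$ with at most $n$ vertices is $2^{\Theta(n)}$, or $\Theta(n^k)$
for an integer $k$. The three cases can be distinguished, and $k$ can be
computed.
\end{corollary}

\begin{proof}
Graphs of clique-width at most $q$ are built from $q$-labelled vertices by
disjoint unions, relabellings and edge additions. A composition of the last
two kinds of operations is determined by a map on labels and a set of pairs
of labels, so there are finitely many such compositions. Absorb each of them
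into the union or the vertex below it. We obtain a finite alphabet of
constants and binary symbols whose trees denote exactly these graphs. A tree
that denotes a graph with $n$ vertices has $2n-1$ nodes.

The vertices are the leaves of the tree, and adjacency is effectively
$\MSO$-definable in the tree \cite{CE12}. Map a tree to the value of $h$ on
its graph if this graph is in $\mathcal C$, and to $0$ otherwise. By
Claim~\ref{cl:mso}, this is a $\Z$-rational tree series. It is zero exactly
when its reduced representation has dimension $0$. Otherwise we apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Outlook}

Negative weights create no new growth rates for tree automata, and the
degree remains computable. We close with two questions that our proofs
leave open.

\subsubsection*{Complexity}
We do not claim that the algorithm is optimal. For nonnegative weights the
problem is in polynomial time \cite{GLN25}. For integer weights it contains
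the finiteness problem for monoids of integer matrices, which was recently
placed in \textsc{PSpace} \cite{AGLSW26}. It would be interesting to know
whether the degree of a tree series can also be computed in polynomial
space.

\subsubsection*{Trees of a given size}
Our function $g_f$ takes a maximum over the trees of size at most $n$. For
size exactly $n$, the degree may depend on the residue of $n$, as shown by
$t\mapsto(1+(-1)^{|t|})\,|t|$ on chains. We do not know whether, for every
series of polynomial growth, there is a modulus such that this maximum is
eventually zero or has an integer degree on each residue class.

\appendices
\section{Proofs of Section~\ref{sec:series}}

\subsection{Proof of Claim~\ref{cl:reduce}}\label{app:reduce}

The span of the values is the least subspace closed under all maps $\mu_a$,
including the constants. It is computed in at most $d+1$ rounds of
saturation. We restrict the representation to it, and so assume that the
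values span $V$.

The span of the forms $\lambda\mu(c)$ is the least space of forms that
contains $\lambda$ and is closed under composition with the maps
$x\mapsto\mu_a(v_1,\dots,x,\dots,v_p)$, where the $v_i$ range over a basis
of $V$. It is computed in the same way. The common kernel $K$ of these forms
is stable and is contained in $\ker\lambda$. The induced representation on
$V/K$ is reduced and computes $f$. These steps use
$|\Sigma|\,(d+r)^{O(r)}$ arithmetic operations.

Now assume that the representation is reduced, and let $L$ be the additive
group generated by the values. Choose contexts $c_1,\dots,c_d$ such that the
forms $\lambda\mu(c_i)$ are a basis of the dual space. In these coordinates
$\mu(t)$ is the integer vector $(f(c_i[t]))_i$. So $L$ is a subgroup of
$\Z^d$ that spans $V$, that is, a lattice of rank $d$. By multilinearity it
is closed under the maps $\mu_a$. Each $\mu(c)$ preserves $L$, and hence has
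an integer matrix in a basis of $L$.

Finally, $L$ is the least subgroup closed under the maps $\mu_a$. It can be
computed by saturation, since an increasing chain of subgroups of $\Z^d$
stabilizes. This last computation is needed only to produce the formulas of
Lemma~\ref{lem:upper}. \qed

\subsection{Proof of Claim~\ref{cl:mso}}\label{app:mso}

By \cite{TW68}, one can build a complete deterministic bottom-up automaton
over $\Sigma\times\{0,1\}^m$ that accepts the annotated trees satisfying
$\psi$. Let $\delta$ be its transition function, and let $V$ have one basis
vector $e_q$ for each state $q$. Set
\[
\mu_a(e_{q_1},\dots,e_{q_p})=\sum_{\varepsilon\in\{0,1\}^m}
\omega^\varepsilon\,e_{\delta((a,\varepsilon),q_1,\dots,q_p)},
\]
where $\omega^\varepsilon=\prod_i\omega_i^{\varepsilon_i}$. By induction on
$t$, the coefficient of $e_q$ in $\mu(t)$ is the total weight of the
annotations of $t$ that lead to $q$. It remains to let $\lambda$ add the
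coefficients of the accepting states. \qed

\end{document}
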